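\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Maximal polarization and covering in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the maximal polarization (Chebyshev) constants of the sphere $\Sd$ uniformly in the dimension, the number of points and the kernel. For every nonnegative kernel that decreases with distance, the polarization of $N$ points is at most a constant times the potential of a uniform mass $N$ at the center of a deleted cap of mass $cd$. For convex kernels, including all Riesz kernels, the constant factor can be taken arbitrarily close to $1$. A single configuration, the same for all kernels, attains this bound with $Cd\log d$ in place of $cd$. As a consequence, the constant $\sigma_{s,d}$ in the asymptotics of Riesz $s$-polarization equals $\frac{d}{s-d}V_d^{s/d}D^{1-s/d}$, where $V_d$ is the volume of the unit ball and $cd\le D\le Cd\log d$ for $s\ge 3d/2$. For $s-d=o(d/\log\log d)$ we obtain its exact asymptotics as $d\to\infty$. We also show that, for $s\ge 2d$, the optimal covering density of $\R^d$ determines $\sigma_{s,d}$ up to a factor that is polynomial in $s$.
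\end{abstract}
\maketitle

\section{Introduction}

Let $A\subset\R^\ell$ be compact and let $s>0$. For an $N$-point configuration $\omega_N=\{x_1,\dots,x_N\}\subset A$, in which repetitions are allowed, write
$$
P_s(A;\omega_N):=\inf_{y\in A}\sum_{j=1}^N\frac1{|y-x_j|^s},\qquad
\PP_s(A;N):=\sup_{\omega_N\subset A}P_s(A;\omega_N).
$$
The number $\PP_s(A;N)$ is the \emph{$s$-polarization (or Chebyshev) constant} of $A$, a notion that goes back to Ohtsuka \cite{Oh}. It is closely related to the \emph{best covering radius}
$$
\rho_A(N):=\min_{\omega_N\subset A}\ \max_{y\in A}\ \min_{j}|y-x_j|.
$$
For instance, keeping only the largest term of the sum gives
\begin{equation}\label{trivial}
\PP_s(A;N)\ge\rho_A(N)^{-s}.
\end{equation}

We write $\HH_d$ for Hausdorff measure with $\HH_d([0,1]^d)=1$, $V_d$ for the volume of the unit ball of $\R^d$, and $\Gamma_d$ for the infimal density of a covering of $\R^d$ by unit balls. We shall use two known theorems. The first is a special case of a result of Borodachov, Hardin, Reznikov and Saff \cite{BHRS}.

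\begin{theorem}\label{thBHRS}
For $s>d$ there is a constant $\sigma_{s,d}\in(0,\infty)$ such that, for $A=\Sd$ and for $A=[0,1]^d$,
$$
\lim_{N\to\infty}\frac{\PP_s(A;N)}{N^{s/d}}=\frac{\sigma_{s,d}}{\HH_d(A)^{s/d}}.
$$
\end{theorem}

The second is due to Reznikov, Saff and Volberg \cite{RSV}.

\begin{theorem}\label{thRSV}
For each fixed $d$,
$$
\lim_{N\to\infty}N\rho_{[0,1]^d}(N)^d=\frac{\Gamma_d}{V_d},\qquad
\lim_{s\to\infty}\sigma_{s,d}^{d/s}=\frac{V_d}{\Gamma_d}.
$$
\end{theorem}

The problem left by these theorems is to find $\sigma_{s,d}$. In dimension one, $\sigma_{s,1}=2(2^s-1)\zeta(s)$ by \cite{HKS}. In dimension two the hexagonal lattice is conjectured to be optimal \cite{BHRS}, and it is optimal among lattices \cite{BFS}. We study the problem in high dimensions.

For $s=\infty$ the answer is known up to a logarithm. Coxeter, Few and Rogers \cite{CFR} and Dumer \cite{Du}, the latter improving on Rogers \cite{Ro}, proved that
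\begin{equation}\label{Gamma}
(e^{-3/2}+o(1))\,d\le\Gamma_d\le(\tfrac12+o(1))\,d\log d;
\end{equation}
see \cite{BGLPS} for a recent account. To describe the situation for finite $s$, define $D_{s,d}>0$ by
\begin{equation}\label{defD}
\sigma_{s,d}=\frac{d}{s-d}\,V_d^{s/d}\,D_{s,d}^{1-s/d}.
\end{equation}
The right-hand side is the integral of $|x|^{-s}$ over the exterior of the centered ball of volume $D_{s,d}$. So $D_{s,d}$ is the effective size of the hole that even the best configuration must leave.

The known upper bounds for $\sigma_{s,d}$ come from deleting small balls around the points and averaging the potential over the remaining set, as in Erd\'elyi and Saff \cite{ES}. For a fixed ratio $s/d$ this gives $D_{s,d}\ge c$, whereas \eqref{trivial} and \eqref{Gamma} give $D_{s,d}\le C(d\log d)^{s/(s-d)}$. Linear programming bounds are available for spherical designs \cite{BDHSS}, but they do not apply to arbitrary configurations. The lower bound in \eqref{Gamma} does not help either. It produces a large hole, but many points may lie just outside that hole and make the potential large at its center.

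We show that every configuration has a hole of the size given by \eqref{Gamma}, up to a constant, whose effect on the potential is not compensated by the points outside. Our argument is not asymptotic and is not restricted to Riesz kernels.

\begin{defin}
A \emph{kernel} is a nondecreasing function $f\colon[-1,1]\to[0,\infty]$ that is finite on $[-1,1)$. For $\omega_N\subset\Sd$ put
$$
P_f(\omega_N):=\inf_{y\in\Sd}\sum_{j=1}^Nf(\ip{y}{x_j}),\qquad
\PP_f(\Sd;N):=\sup_{\omega_N\subset\Sd}P_f(\omega_N).
$$
\end{defin}

The Riesz kernel is $f_s(u)=(2-2u)^{-s/2}$ and the Gaussian kernels are multiples of $e^{\alpha u}$, $\alpha>0$. All of these are convex.

Let $\mu$ be the uniform probability measure on $\Sd$, let $\eta$ be the first coordinate of a point with distribution $\mu$, and put $Q(u):=\mathbb P(\eta\ge u)$.

\begin{defin}
For a kernel $f$ and $D>0$, the \emph{truncated potential} is
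$$
T_f(N,D):=N\,\E\big[f(\eta);\ Q(\eta)\ge D/N\big].
$$
\end{defin}

Thus we remove a cap of mass $D$ from the measure $N\mu$ and evaluate the potential of what remains at the center of the cap. If $D\ge N$, then $T_f(N,D)=0$.

Section \ref{secmain} contains the main results. In Section \ref{secwalk} we find a point of large norm in a polytope without increasing a given convex sum, and in Section \ref{secupper} we deduce the upper bound for polarization. The matching configurations are constructed in Section \ref{seclower}. The asymptotic results are proved in Section \ref{secasym}, and the comparison with best covering in Section \ref{seccover}.

\section{Main results}\label{secmain}

Throughout, $d\ge2$, and $c$ and $C$ denote positive absolute constants that may change from line to line. Our principal result is the following upper bound.

\begin{theorem}\label{thupper}
Let $N\ge d$ and let $f$ be a kernel.
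\begin{enumerate}
\item[(a)] We have $\PP_f(\Sd;N)\le15\,T_f(N,d/1600)$.
\item[(b)] If $f$ is convex and $0<\ep\le1/2$, then
$$
\PP_f(\Sd;N)\le e^{4\ep}\,T_f(N,\ep^4d/400).
$$
\end{enumerate}
\end{theorem}

The averaging argument mentioned above can only remove a cap of mass less than $1$. Theorem \ref{thupper} gains a factor of order $d$. The next theorem shows that at most a further logarithm can be gained.

\begin{theorem}\label{thlower}
Let $0<\ep\le1/2$ and $D=C\ep^{-2}d\log(d/\ep)$. For every $N$ there is a configuration $\omega_N\subset\Sd$ such that
$$
P_f(\omega_N)\ge(1-\ep)\,T_f(N,D)\qquad\text{for every kernel } f.
$$
\end{theorem}

Together the two theorems give an approximate form of universal optimality for polarization.

\begin{corollary}\label{coruniv}
For every $N\ge d$ there is a configuration $\omega\subset\Sd$ of at most $CN\log d$ points such that $P_f(\omega)\ge\PP_f(\Sd;N)$ for every kernel $f$.
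\end{corollary}

In particular, the least number of sources that produce a prescribed potential everywhere on $\Sd$ is determined within a factor $O(\log d)$, whatever the kernel, provided that this number is at least $d$.

Letting $N\to\infty$, we obtain the analog of \eqref{Gamma} for finite $s$.

\begin{theorem}\label{thsigma}
Let $s>d$ and $\ep=\min\{1/2,(s-d)/d\}$. Then
$$
c\,\ep^4d\le D_{s,d}\le C\ep^{-2}d\log(d/\ep).
$$
In particular, $cd\le D_{s,d}\le Cd\log d$ for all $s\ge3d/2$.
\end{theorem}

In a wide range of exponents the two bounds lead to the same asymptotics.

\begin{corollary}\label{corasym}
If $d\to\infty$ and $0<s-d=o(d/\log\log d)$, then
$$
\sigma_{s,d}=(1+o(1))\,\frac{d}{s-d}\,V_d^{s/d}\,d^{\,1-s/d}.
$$
\end{corollary}

Theorems \ref{thupper} and \ref{thlower} also apply when $s<d$ and $N$ grows with $d$. For polynomially many points they give the exact exponent, which has a phase transition.

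\begin{corollary}\label{corphase}
Fix $\alpha>1$ and $\gamma>0$. If $N=\lfloor d^\alpha\rfloor$ and $s=\gamma\sqrt{d\log d}$, then
$$
\lim_{d\to\infty}\frac{\log\big(2^{s/2}\PP_s(\Sd;N)\big)}{\log d}=
\begin{cases}
\alpha+\gamma^2/8,&\gamma^2\le8(\alpha-1),\\[2pt]
1+\gamma\sqrt{(\alpha-1)/2},&\gamma^2\ge8(\alpha-1).
\end{cases}
$$
\end{corollary}

In the first regime the exponent is that of the uniform distribution. In the second it is dictated by the unavoidable hole.

Finally, we make Theorem \ref{thRSV} uniform in the dimension. The proof in \cite{RSV} loses a factor $s^d$ and a constant that depends on $d$. We reduce the loss to a fixed power of $s$.

\begin{theorem}\label{thcover}
If $s\ge2d$, then
$$
\Big(\frac{V_d}{\Gamma_d}\Big)^{s/d}\le\sigma_{s,d}\le C\,sd\log s\,\Big(\frac{V_d}{\Gamma_d}\Big)^{s/d}.
$$
Consequently, $D_{s,d}/\Gamma_d\to1$ as $s/(d\log d)\to\infty$, uniformly in $d$.
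\end{theorem}

\begin{rem*}
We do not determine $\sigma_{s,d}$ in any fixed dimension, and we do not close the logarithmic gap in Theorem \ref{thsigma}. By Theorem \ref{thcover}, closing it for large $s$ is equivalent to finding the order of $\Gamma_d$, which is an open problem. We have not optimized the constants or the powers of $\ep$.
\end{rem*}

\section{A point of large norm in a polytope}\label{secwalk}

We move a point away from the origin of $\R^{d+1}$ and stop it from crossing any of the hyperplanes $\ip{w}{x_j}=b$. This is the idea of the random walk of Lovett and Meka \cite{LM}. Jones and McPartlon \cite{JM} used such a walk, with exponential weights, to show that $N$ caps of measure at least $2^{-o(\sqrt d)}$ that cover $\Sd$ have density at least $cd/\sqrt{\log(1+N/d)}$.

For polarization we must control all distances at once, and with no loss. We do so by comparing the walk with the heat flow on the sphere. The underlying principle, that reducing the variance of a diffusion reduces the mean of a convex function, is classical \cite{Ha}. Our argument is deterministic. Put
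$$
L_t:=\frac1{2d}\Big(1-\frac{u^2}{t}\Big)\frac{\partial^2}{\partial u^2}.
$$

\begin{lemma}\label{lemheat}
Let $F$ be a polynomial that is convex on $[-1,1]$. There are polynomials $F_{t,\tau}$, $0<t\le\tau\le1$, of bounded degree and smooth in $(t,\tau)$, such that
$$
F_{\tau,\tau}=F,\qquad(\partial_t+L_t)F_{t,\tau}=0,\qquad
\E F_{t,\tau}(\sqrt t\,\eta)=\E F(\sqrt\tau\,\eta),
$$
and $F_{t,\tau}$ is convex on $[-\sqrt t,\sqrt t]$.
\end{lemma}

\begin{proof}
The Laplacian of $\mathbb S^n$ acts on functions of one coordinate $v$ as $\Delta_n=(1-v^2)\partial_v^2-nv\partial_v$. The heat semigroup $e^{r\Delta_n}$ does not raise the degree of a polynomial. It preserves nonnegativity on $[-1,1]$ and the mean over $\mathbb S^n$. Define
$$
F_{t,\tau}(u):=\big(e^{r\Delta_d}[F(\sqrt\tau\,\cdot)]\big)(u/\sqrt t),\qquad r=\frac1{2d}\log\frac\tau t.
$$
The first and third identities are clear, and the second follows from the chain rule.

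Differentiating twice gives $(\Delta_dg)''=(\Delta_{d+4}-2d-2)g''$. Hence
$$
(e^{r\Delta_d}g)''=e^{-(2d+2)r}e^{r\Delta_{d+4}}g''
$$
for every polynomial $g$, and so convexity is preserved.
\end{proof}

\begin{lemma}\label{lemwalk}
Let $x_1,\dots,x_N\in\Sd$, $0<b<1$ and $\lambda>0$. Let $F$ and $G$ be continuous convex functions on $[-1,1]$, with $G\ge0$ and $G(b)\ge1$. Then there is a point $w\in\R^{d+1}$ with $|w|\le1$ and $\max_j\ip{w}{x_j}\le b$ such that
\begin{equation}\label{walk}
\sum_{j=1}^NF(\ip{w}{x_j})+\lambda(1-|w|^2)\le N\,\E F(\eta)+\frac{\lambda N}{d}\int_0^1\E G(\sqrt\tau\,\eta)\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The Bernstein polynomials of a continuous convex function are convex, lie above it and converge to it uniformly. By compactness we may therefore assume that $F$ and $G$ are polynomials. In the notation of Lemma \ref{lemheat}, put
$$
W_t:=F_{t,1}+\frac\lambda d\int_t^1G_{t,\tau}\,d\tau,\qquad0<t\le1.
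$$
Then $W_1=F$, the polynomial $W_t$ is convex on $[-\sqrt t,\sqrt t]$, and
\begin{equation}\label{pde}
(\partial_t+L_t)W_t=-\frac\lambda d\,G.
\end{equation}
For $b^2\le t\le1$ define
\begin{gather*}
\Omega_t:=\{w\in\R^{d+1}\colon|w|^2\le t,\ \max_j\ip{w}{x_j}\le b\},\\
\Psi(t,w):=\sum_{j=1}^NW_t(\ip{w}{x_j})+\lambda(t-|w|^2),\qquad M(t):=\min_{w\in\Omega_t}\Psi(t,w).
\end{gather*}
The set $\Omega_{b^2}$ contains the sphere of radius $b$. Averaging over that sphere and using Lemma \ref{lemheat}, we get
$$
M(b^2)\le N\,\E W_{b^2}(b\eta)=N\,\E F(\eta)+\frac{\lambda N}d\int_{b^2}^1\E G(\sqrt\tau\,\eta)\,d\tau.
$$
It remains to show that $M(1)\le M(b^2)$.

Fix $t<1$ and a minimizer $w\in\Omega_t$. Write $u_j=\ip{w}{x_j}$, and let $k$ be the number of indices with $u_j=b$. There is a subspace $E\subset\R^{d+1}$ of dimension $n=\max\{d-k,0\}$ that is orthogonal to $w$ and to these $k$ vectors $x_j$. Let $\Pi$ be the orthogonal projection onto $E$. Since $E\perp w$ and $|w|^2\le t$,
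\begin{equation}\label{proj}
|\Pi x_j|^2\le1-u_j^2/t,\qquad j=1,\dots,N.
\end{equation}

Choose an orthonormal basis $e_1,\dots,e_n$ of $E$. For $\delta>0$ consider the $2n$ points $w\pm\sqrt{\delta n/d}\;e_i$; if $n=0$, consider only $w$. Their squared norm is $|w|^2+\delta n/d\le t+\delta$. The $k$ inner products equal to $b$ do not change, and the others stay below $b$ if $\delta$ is small. So these points lie in $\Omega_{t+\delta}$.

Average $\Psi(t+\delta,\cdot)$ over these points. The terms of odd order in Taylor's formula cancel, and we obtain $M(t+\delta)\le M(t)+B\delta+o(\delta)$, where
$$
B=\sum_{j=1}^N\Big(\partial_tW_t(u_j)+\frac1{2d}W_t''(u_j)|\Pi x_j|^2\Big)+\lambda\Big(1-\frac nd\Big).
$$
Since $|u_j|\le\sqrt t$, we have $W_t''(u_j)\ge0$. Thus \eqref{pde} and \eqref{proj} give
$$
B\le-\frac\lambda d\sum_{j=1}^NG(u_j)+\frac{\lambda k}d\le0.
$$

Finally, fix $\theta>0$, and let $t^*$ be the supremum of all $t\in[b^2,1]$ for which $M(t)\le M(b^2)+\theta(t-b^2)$. Passing to a convergent sequence of minimizers shows that this inequality holds at $t^*$. The estimate just proved then forces $t^*=1$. Letting $\theta\to0$ completes the proof.
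\end{proof}

\section{Proof of the upper bound}\label{secupper}

We need only one property of the distribution of $\eta$. For $d\ge2$ its density, a multiple of $(1-u^2)^{d/2-1}$, is log-concave. Since convolution preserves log-concavity, the function
$$
R(v):=\E(\eta-v)_+
$$
is log-concave on $\R$. We have $R'=-Q$. Hence $h(v):=Q(v)/R(v)$ is nondecreasing on $(-\infty,1)$, and
\begin{equation}\label{tangent}
R(u)\le R(v)\,e^{h(v)(v-u)}\qquad\text{for all }u\in\R,\ v<1.
\end{equation}

\begin{prop}\label{prophole}
Let $N\ge d$ and $0<\ep\le1$, and define $p$ and $a$ by
$$
Q(a)=p=\frac{\ep^2d}{200N}.
$$
Let $F\ge0$ be convex and nondecreasing on $[-1,\infty)$ and affine on $[a,\infty)$. For any $x_1,\dots,x_N\in\Sd$ there is a point $y\in\Sd$ such that
$$
\max_j\ip{y}{x_j}\le a\qquad\text{and}\qquad\sum_{j=1}^NF(\ip{y}{x_j})\le e^{2\ep}N\,\E F(\eta).
$$
\end{prop}

\begin{proof}
We may assume that $\E F(\eta)>0$. Otherwise $F$ vanishes on $[-1,1]$, and the result for $F=1$ applies.

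Put $h=h(a)$ and $L=ha$, so that $R(a)=p/h$. Since $a>0$, we have $R(0)\ge Q(0)/h=1/(2h)$, while \eqref{tangent} gives $R(0)\le pe^L/h$. Therefore $L\ge\log(1/(2p))>4$. Define
$$
\kappa:=1-\frac\ep L,\qquad b:=\kappa a=a-\frac\ep h,\qquad b':=b-\frac1h,\qquad G(u):=h\,(u-b')_+.
$$
Then $G(b)=1$, $h(a-b')\le2$ and $hb'\ge L/2$. Using \eqref{tangent} and the inequality $\tau^{-1/2}-1\ge(1-\tau)/2$, we find for $0<\tau\le1$ that
$$
\E G(\sqrt\tau\,\eta)=h\sqrt\tau\,R(b'/\sqrt\tau)\le p\,e^{h(a-b'/\sqrt\tau)}\le p\,e^2e^{-L(1-\tau)/4}.
$$
Since $4e^2<30$, it follows that
\begin{equation}\label{cost}
\frac Nd\int_0^1\E G(\sqrt\tau\,\eta)\,d\tau\le\frac{30Np}{dL}=\frac{3\ep^2}{20L}.
\end{equation}

The function $F^*(u):=F(\max\{u,u/\kappa\})$ is convex. Put $J=N\,\E F^*(\eta)$, and apply Lemma \ref{lemwalk} to $F^*$ and $G$ with $\lambda=2JL/\ep$. By \eqref{cost} we obtain a point $w$ with $|w|\le1$, $\max_j\ip{w}{x_j}\le b$ and
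$$
\sum_{j=1}^NF^*(\ip{w}{x_j})+\frac{2JL}\ep(1-|w|^2)\le(1+0.3\,\ep)J.
$$
Both terms on the left are nonnegative. Thus $1-|w|^2\le\ep/L$, and so $|w|\ge\kappa$. The point $y=w/|w|$ then satisfies $\ip{y}{x_j}\le b/\kappa=a$ and $F(\ip{y}{x_j})\le F^*(\ip{w}{x_j})$. Hence
$$
\sum_{j=1}^NF(\ip{y}{x_j})\le(1+0.3\,\ep)N\,\E F^*(\eta).
$$

We claim that
\begin{equation}\label{dilate}
\E F^*(\eta)\le\kappa^{-1}e^\ep\,\E F(\eta).
\end{equation}
There is a finite positive measure $\nu$ such that
\begin{equation}\label{repr}
F(u)=F(-1)+\int_{[-1,a]}(u-v)_+\,d\nu(v).
\end{equation}
So it suffices to prove \eqref{dilate} for $F(u)=(u-v)_+$ with $v\le a$. If $v<0$, then $F^*\le F/\kappa$. If $0\le v\le a$, then \eqref{tangent} and the monotonicity of $h(\cdot)$ give
$$
\E F^*(\eta)=\kappa^{-1}R(\kappa v)\le\kappa^{-1}e^{L(1-\kappa)}R(v)=\kappa^{-1}e^\ep\,\E F(\eta).
$$
This proves \eqref{dilate}. Since $\kappa^{-1}\le1+\ep/3$, the proposition follows.
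\end{proof}

\begin{proof}[Proof of Theorem \ref{thupper}]
(a) Take $\ep=1/2$ in Proposition \ref{prophole}, and define $a'>a$ by $Q(a')=p/2=d/(1600N)$. Replacing $f$ by its right-continuous version does not decrease $\PP_f$ and does not change $T_f$. So we may assume that $f(u)=\nu([-1,u])$ on $[-1,a]$ for a finite positive measure $\nu$. The function
$$
F(u):=\int_{[-1,a]}\big(1+h(v)(u-v)\big)_+\,d\nu(v)
$$
satisfies the assumptions of the proposition, and $F\ge f$ on $[-1,a]$. Hence $\PP_f(\Sd;N)\le eN\,\E F(\eta)$.

By \eqref{tangent}, for $v\le a$ we have
$$
\E\big(1+h(v)(\eta-v)\big)_+=h(v)R\Big(v-\frac1{h(v)}\Big)\le e\,Q(v)\le2e\,\mathbb P(v\le\eta\le a').
$$
Integration with respect to $\nu$ gives $\E F(\eta)\le2e\,\E[f(\eta);\eta\le a']$. It remains to note that $2e^2<15$.

(b) Let $p$ and $a$ be as in Proposition \ref{prophole}. Let $F=f$ on $[-1,a]$, and continue $F$ beyond $a$ along the left tangent of $f$ at $a$. Then $F\le f$, and the proposition gives
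$$
\PP_f(\Sd;N)\le e^{2\ep}N\,\E F(\eta).
$$
Define $a'$ by $Q(a')=\ep^2p/2=\ep^4d/(400N)$. For $v\le a$, inequality \eqref{tangent} yields
$$
\E(\eta-v)_+^2=2\int_v^\infty R(u)\,du\le\frac{2R(v)^2}{Q(v)}\le\frac{2R(v)^2}p.
$$
By the Cauchy--Schwarz inequality, $\E[(\eta-v)_+;\eta>a']\le\ep R(v)$. Since also $Q(a')\le\ep$, formula \eqref{repr} shows that $\E[F(\eta);\eta>a']\le\ep\,\E F(\eta)$. Therefore
$$
(1-\ep)N\,\E F(\eta)\le N\,\E[f(\eta);\eta\le a']=T_f(N,\ep^4d/400).
$$
Part (b) follows, because $(1-\ep)^{-1}\le e^{2\ep}$.
\end{proof}

\section{Configurations that are nearly optimal for all kernels}\label{seclower}

We choose points at random and then repair the few defects. This is the method of Rogers \cite{Ro}, applied to the sphere in \cite{BW}. Here it is carried out at all scales simultaneously.

\begin{lemma}\label{lemcaps}
Let $0<\ep\le1/2$ and $D=C\ep^{-2}d\log(d/\ep)$. For every $N$ there is a configuration $\omega_N\subset\Sd$ such that each open or closed cap $S$ with $N\mu(S)\ge D$ contains at least $(1-\ep)N\mu(S)$ of its points.
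\end{lemma}

\begin{proof}
We may assume that $N\ge D$. Let $m(\theta)$ be the measure of a cap of angular radius $\theta$. It is proportional to $\int_0^\theta\sin^{d-1}\varphi\,d\varphi$, so for $0<r\le1$ we have
\begin{equation}\label{capvol}
m(r\theta)\ge r^dm(\theta)\quad(\theta\le\pi),\qquad m(r\theta)\le r\,m(\theta)\quad(\theta\le\pi/2).
\end{equation}
Put $\delta=\ep/(8d)$, $\theta_k=\pi(1-\delta)^k$ and $M_k=Nm(\theta_k)$. Let $I$ be the set of all $k\ge2$ with $M_k\ge D/2$. For $k\in I$ choose a maximal $\delta\theta_k$-separated set $Z_k\subset\Sd$ in the angular metric. By \eqref{capvol},
$$
\#Z_k\le\frac1{m(\delta\theta_k/2)}\le\Big(\frac2\delta\Big)^d\frac N{M_k}.
$$
Call the closed cap of radius $\theta_k$ centered at a point of $Z_k$ a \emph{test cap} of order $k$.

Choose $n=\lceil(1-\ep/4)N\rceil$ independent points with distribution $\mu$. Call a test cap of order $k$ \emph{bad} if it contains fewer than $(1-\ep/4)^2M_k$ of them. By the Chernoff bound, a given test cap is bad with probability at most $e^{-\ep^2M_k/40}$. At the center of each bad test cap add $\lceil M_k\rceil\le2M_k$ new points. The expected number of added points is at most
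$$
2N\Big(\frac2\delta\Big)^d\sum_{k\in I}e^{-\ep^2M_k/40}.
$$

At most $1/\delta$ indices in $I$ have $\theta_k>\pi/2$. By \eqref{capvol}, the remaining numbers $M_k$, in increasing order, are at least $(1+i\delta)D/2$ for $i=0,1,\dots$. Since $\ep^2D\ge80$ for large $C$, the last sum is at most $3\delta^{-1}e^{-\ep^2D/80}$. So if $C$ is large enough, there is an outcome in which at most $\ep N/8$ points are added. As $n\le(1-\ep/8)N$, we then have at most $N$ points, and we complete them arbitrarily to $\omega_N$.

Now let $S$ be a cap of radius $\theta$ with $N\mu(S)\ge D$. Choose $k\ge2$ with $\theta_{k-1}<\theta\le\theta_{k-2}$. By \eqref{capvol},
$$
M_k\ge(1-\delta)^{2d}N\mu(S)\ge(1-\ep/4)N\mu(S),
$$
so $k\in I$. Since $(1+\delta)\theta_k\le\theta_{k-1}$, the cap $S$ contains a test cap of order $k$. Hence it contains at least $(1-\ep/4)^3N\mu(S)\ge(1-\ep)N\mu(S)$ points of $\omega_N$.
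\end{proof}

\begin{proof}[Proof of Theorem \ref{thlower}]
Take $\omega_N$ from Lemma \ref{lemcaps} and fix $y\in\Sd$. Each set $S_r:=\{x\in\Sd\colon f(\ip{y}{x})>r\}$ is a cap, possibly degenerate. Therefore
\begin{align*}
\sum_{j=1}^Nf(\ip{y}{x_j})&=\int_0^\infty\#(\omega_N\cap S_r)\,dr\\
&\ge(1-\ep)\int_0^\infty\big(N\mu(S_r)-D\big)_+\,dr=(1-\ep)\,T_f(N,D).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{coruniv}]
Apply Theorem \ref{thlower} with $\ep=1/2$ and $kN$ points, where $k$ is the least integer not smaller than $\max\{30,\,1600D/d\}$. Then $k\le C\log d$. By Theorem \ref{thupper}(a), for every kernel $f$,
$$
P_f(\omega_{kN})\ge\tfrac12T_f(kN,D)=\tfrac k2\,T_f(N,D/k)\ge15\,T_f(N,d/1600)\ge\PP_f(\Sd;N).\qedhere
$$
\end{proof}

\section{Proofs of asymptotic results}\label{secasym}

From now on we write $\beta=s/d$.

\begin{proof}[Proof of Theorem \ref{thsigma}]
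The function $g(p):=p^\beta f_s(Q^{-1}(p))$ is bounded on $(0,1]$ and tends to $(V_d/\HH_d(\Sd))^\beta$ as $p\to0$. By dominated convergence, for fixed $D$ and $N\to\infty$,
$$
\frac{T_{f_s}(N,D)}{N^\beta}=\int_D^Nm^{-\beta}g(m/N)\,dm\longrightarrow\Big(\frac{V_d}{\HH_d(\Sd)}\Big)^\beta\frac{D^{1-\beta}}{\beta-1}.
$$
Put $D_-=\ep^4d/400$ and $D_+=C\ep^{-2}d\log(d/\ep)$. Theorems \ref{thBHRS}, \ref{thupper}(b) and \ref{thlower}, together with \eqref{defD}, give
$$
e^{-2\ep}D_+^{1-\beta}\le(1-\ep)D_+^{1-\beta}\le D_{s,d}^{1-\beta}\le e^{4\ep}D_-^{1-\beta}.
$$
Since $\ep\le\beta-1$, we conclude that $e^{-4}D_-\le D_{s,d}\le e^2D_+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corasym}]
For large $d$ we have $\ep=\beta-1$ in Theorem \ref{thsigma}. Hence
$$
\big|\log(D_{s,d}/d)^{1-\beta}\big|\le C\ep\Big(\log\log d+\log\frac1\ep\Big)\to0.
$$
The result now follows from \eqref{defD}.
\end{proof}

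\begin{proof}[Proof of Corollary \ref{corphase}]
Put $u=z\sqrt{(\log d)/d}$. Uniformly for $z\ge0$ in a bounded set, the density of $\eta$ at $u$ is $d^{1/2-z^2/2+o(1)}$, and
$$
Q(u)=d^{-z^2/2+o(1)},\qquad2^{s/2}f_s(u)=d^{\gamma z/2+o(1)}.
$$
If $D=d^{1+o(1)}$, the truncation in $T_{f_s}(N,D)$ therefore occurs at $z=\sqrt{2(\alpha-1)}+o(1)$. The range $u\le0$ contributes at most $N$ to $2^{s/2}T_{f_s}(N,D)$. It follows that
$$
\frac{\log\big(2^{s/2}T_{f_s}(N,D)\big)}{\log d}\longrightarrow\max_{0\le z\le\sqrt{2(\alpha-1)}}\Big(\alpha+\frac{\gamma z}2-\frac{z^2}2\Big).
$$
This maximum is the stated expression. It remains to apply Theorems \ref{thupper} and \ref{thlower} with $\ep=1/2$.
\end{proof}

\section{Proof of the best covering result}\label{seccover}

We show that a configuration with large polarization becomes a good covering after a small proportion of points is added. The new points are placed at random around the old ones, according to the following measure. In this section $B(y,r)$ is a closed ball in $\R^d$.

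\begin{lemma}\label{lemspread}
If $s\ge2d$, there is a positive measure $\phi$ on $\R^d$ of total mass at most $13d$ such that $\phi(B(y,1))\ge|y|^{-s}$ whenever $|y|\ge1$.
\end{lemma}

\begin{proof}
For $t>1$ let $\phi_t$ be the uniform probability measure on $B(0,a)$, where $a=\sqrt{t^2-1}$. If $|y|=t$, the set $B(0,a)\cap B(y,1)$ contains a double cone. Its base is a $(d-1)$-dimensional ball of radius $a/t$, and its total height is
$$
a+1-t=\frac{2a}{a+1+t}\ge\frac{2a}{3t}.
$$
Since $V_d\le2V_{d-1}$, we get
$$
\phi_t(B(y,1))\ge\frac{V_{d-1}}{d\,V_d\,a^d}\Big(\frac at\Big)^{d-1}\frac{2a}{3t}\ge\frac{t^{-d}}{3d}.
$$
The same bound holds for $|y|\le t$, because the intersection grows as the centers approach each other.

Put $t_k=e^{k/s}$ and $\phi=3d\sum_{k\ge1}e^{1-k}t_k^d\,\phi_{t_k}$. If $t_{k-1}\le|y|\le t_k$, then $\phi(B(y,1))\ge e^{1-k}\ge|y|^{-s}$. Since $t_k^d\le e^{k/2}$, the total mass of $\phi$ is at most $3de/(\sqrt e-1)<13d$.
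\end{proof}

\begin{proof}[Proof of Theorem \ref{thcover}]
Let $A=[0,1]^d$. The lower bound follows from \eqref{trivial} and Theorems \ref{thBHRS} and \ref{thRSV}. For the upper bound put
$$
\Lambda:=d\log(2s)+\log(18\beta),\qquad K:=26\,s\Lambda\le C\,sd\log s,
$$
and define $r=r(N)$ by $NV_dr^d=\Gamma_de^{-3/\beta}$. We claim that $\PP_s(A;N)\le Kr^{-s}$ for all large $N$. By Theorem \ref{thBHRS}, this gives $\sigma_{s,d}\le e^3K(V_d/\Gamma_d)^\beta$, as required.

Suppose instead that, for arbitrarily large $N$, there is a configuration $\omega_N\subset A$ with $P_s(A;\omega_N)\ge Kr^{-s}$. Let $H$ be the set of points of $A$ at distance greater than $r$ from $\omega_N$, and let $Z$ be a maximal $(r/s)$-separated subset of $H$. Since $\Gamma_d\ge1$ and $\beta\ge2$, a comparison of volumes shows that, for large $N$,
$$
\#Z\le\frac{2(2s)^d}{V_dr^d}\le9(2s)^dN.
$$

Let $\phi^{(j)}$ be the image of the measure $\phi$ of Lemma \ref{lemspread} under the map $z\mapsto x_j+rz$. Consider a Poisson process with intensity measure $\frac\Lambda K\sum_j\phi^{(j)}$. The expected number of its points is at most $13d\Lambda N/K=N/(2\beta)$. For $y\in H$, the intensity of $B(y,r)$ is at least
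$$
\frac\Lambda K\sum_{j=1}^N\frac{r^s}{|y-x_j|^s}\ge\Lambda.
$$
So the expected number of points of $Z$ that have no point of the process within distance $r$ is at most $9(2s)^dNe^{-\Lambda}=N/(2\beta)$.

Add to $\omega_N$ the points of the process and these exceptional points of $Z$. For some outcome we obtain at most $n=\lfloor(1+1/\beta)N\rfloor$ points in total, and the balls of radius $(1+1/s)r$ around them cover $A$. Projecting the centers onto the convex set $A$ preserves this property. Hence
$$
nV_d\,\rho_A(n)^d\le\Big(1+\frac1\beta\Big)\Big(1+\frac1s\Big)^d\Gamma_de^{-3/\beta}\le e^{-1/\beta}\,\Gamma_d
$$
for arbitrarily large $n$. This contradicts Theorem \ref{thRSV} and proves the claim.

Finally, by \eqref{defD},
$$
\Big(\frac{D_{s,d}}{\Gamma_d}\Big)^{\beta-1}=\frac{\Gamma_d}{\beta-1}\cdot\frac{(V_d/\Gamma_d)^\beta}{\sigma_{s,d}}.
$$
The two bounds just proved and the estimate $1\le\Gamma_d\le Cd\log d$ give $|\log(D_{s,d}/\Gamma_d)|\le Cd(\log s)/s$. This tends to zero as $s/(d\log d)\to\infty$.
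\end{proof}

\end{document}
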